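# A short proof of the Durand–Kontinen theorem on fragments of dependence logic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Durand and Kontinen identified the fragments of existential second-order logic (ESO) that correspond to dependence logic with bounded arity or with a bounded number of universal quantifiers. We prove their theorem directly from the definitions, using one induction and one explicit formula. The same proof lowers their bound of $2k$ universal quantifiers to $k+1$. A separate short argument shows that $k$ suffice exactly when $k\ge2$. Hence the universal-quantifier hierarchy is strict at every level over every signature, which answers their first open question.

## 1. Introduction

Dependence logic $\mathcal D$ [12] extends first-order logic by atoms $\mathrm{dep}(\bar t,u)$, saying that the values of the terms $\bar t$ determine the value of the term $u$. The *arity* of the atom is the length of $\bar t$. Formulas of $\mathcal D$ are in negation normal form.

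An ESO sentence has the form $\exists\bar f\,\psi$, where $\bar f$ are function symbols, possibly nullary, and $\psi$ is first-order. Call it *plain* if each quantified function symbol is always applied to the same tuple of distinct variables. The fragments studied in [4] are the following.

- $\mathcal D(k\text{-dep})$: sentences whose dependence atoms have arity at most $k$.
- $\mathcal D(k\forall)$: sentences with at most $k$ universal quantifiers, in which no variable is quantified twice.
- $\mathrm{ESO}_f(k\text{-ary})$: sentences whose quantified functions have arity at most $k$. The plain ones form $\mathrm{ESO}^1_f(k\text{-ary})$.
- $\mathrm{ESO}_f(k\forall)$: sentences $\exists\bar f\,\forall x_1\dots\forall x_r\,\psi$ with $r\le k$ and $\psi$ quantifier-free.
- $\mathrm{ESO}^1_f(k\forall,\exists^*)$: plain prenex sentences with at most $k$ universal quantifiers.

The symbols $\le$, $=$ and $<$ compare expressive power.

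**Theorem 1.** *For every $k\ge1$ and every signature, over all finite and infinite structures:*

- **(a)** $\mathcal D(k\text{-dep})=\mathrm{ESO}_f(k\text{-ary})=\mathrm{ESO}^1_f(k\text{-ary})$;
- **(b)** $\mathcal D(k\forall)=\mathrm{ESO}^1_f(k\forall,\exists^*)$;
- **(c)** $\mathcal D(k\forall)\le\mathrm{ESO}_f(k\forall)\le\mathcal D((k+1)\forall)$.

### Previous results

Durand and Kontinen proved (a) and (b) in [4, Theorems 3.3 and 3.8]; we use the numbering of the arXiv version. They proved (c) with $2k$ in place of $k+1$. They deduced $\mathcal D(k\forall)<\mathcal D((2k+2)\forall)$ and asked whether consecutive levels always differ.

Later work [5, 9] quotes these results in the same form. Hannula and Kontinen [9] obtained an exact match with $\mathrm{ESO}_f(k\forall)$ for a different logic, inclusion logic with strict semantics. For dependence logic I know of no simpler proof than that of [4], and of no improvement of the bound $2k$.

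### What is new

The main contribution is the proof of Theorem 1 in Section 3. The proof in [4] uses:

1. a prenex normal form theorem for $\mathcal D$;
2. a second normal form, which pulls dependence atoms out of disjunctions by altering witness functions (Lemma 3.2);
3. a translation between normal forms (Proposition 3.1);
4. two procedures for normalising function terms (in Theorem 3.3 and Proposition 3.6);
5. for the bound $2k$, the arity reduction theorem of Grandjean and Olive [8].

We use no normal form for $\mathcal D$, no locality or downward closure lemma, and no arity reduction. The only outside facts are prenexing and Skolemisation in ordinary first-order logic. All three parts come from the same two constructions.

The method also determines the exact number of universal quantifiers needed. The next two results are not used in the proof of Theorem 1.

**Theorem 2.** *Over every signature, $\mathcal D(k\forall)=\mathrm{ESO}_f(k\forall)$ for all $k\ge2$. In contrast, $\mathcal D(1\forall)<\mathrm{ESO}_f(1\forall)$, already on finite structures.*

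**Corollary 3.** *Over every signature and for every $k\ge1$, $\mathcal D(k\forall)<\mathcal D((k+1)\forall)$, already on finite structures.*

Some ingredients are borrowed. Lemma 4 is the analogue for functions of Rönnholm's translation of exclusion atoms [11]. Naming function terms and comparing them in pairs is Ackermann's reduction [1]. Using an equality to mark the two halves of a team is a standard device; see, for example, [5]. The new ingredient is Lemma 5, which makes all the pairwise comparisons across a single split of the team.

## 2. Semantics

Fix a structure with nonempty domain $A$. A *team* $X$ is a set of assignments into $A$ with a common finite domain. Write $s(t)$ for the value of the term $t$ under $s$. Call a set of pairs *functional* if it is the graph of a partial function. Satisfaction is defined as follows.

- $X\models\lambda$, for a first-order literal $\lambda$, iff every $s\in X$ satisfies $\lambda$.
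- $X\models\mathrm{dep}(\bar t,u)$ iff $\{(s(\bar t),s(u)):s\in X\}$ is functional.
- $X\models\varphi\wedge\psi$ iff $X\models\varphi$ and $X\models\psi$.
- $X\models\varphi\vee\psi$ iff $X=Y\cup Z$ for some $Y\models\varphi$ and $Z\models\psi$.
- $X\models\exists x\,\varphi$ iff $X[F/x]\models\varphi$ for some $F:X\to A$, where $X[F/x]=\{s[F(s)/x]:s\in X\}$.
- $X\models\forall x\,\varphi$ iff $X[A/x]\models\varphi$, where $X[A/x]=\{s[a/x]:s\in X,\ a\in A\}$.

A sentence is true if $\{\emptyset\}$ satisfies it. We count $\top$ and $\bot$ as literals. They cover the empty dependence atom and the negated dependence atoms of [4].

For a quantifier prefix $P$, a *$P$-team* is a team obtained from $\{\emptyset\}$ by applying the operations $[F/x]$ and $[A/x]$ as $P$ prescribes. By definition, a sentence $P\varphi$ is true iff some $P$-team satisfies $\varphi$.

## 3. Proof of Theorem 1

### 3.1 From dependence logic to ESO

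Given $\varphi\in\mathcal D$, replace each occurrence of an atom $\mathrm{dep}(\bar t,u)$ by the equation $f(\bar t)=u$, using a new symbol $f$ for each occurrence. Call the resulting first-order formula $\varphi^*$.

**Lemma 4.** *$X\models\varphi$ iff, for some interpretation of the new symbols, every $s\in X$ satisfies $\varphi^*$ in the ordinary sense.*

*Proof.* We use induction on $\varphi$. Literals are immediate. For a dependence atom, a set of pairs is functional iff it lies in the graph of a total function.

For the inductive steps, write $X\Vdash\beta$ for "every $s\in X$ satisfies $\beta$". Under any fixed interpretation, ordinary semantics gives:

- $X\Vdash\beta\wedge\gamma$ iff $X\Vdash\beta$ and $X\Vdash\gamma$;
- $X\Vdash\beta\vee\gamma$ iff $X=Y\cup Z$ for some $Y\Vdash\beta$ and $Z\Vdash\gamma$;
- $X\Vdash\exists x\,\beta$ iff $X[F/x]\Vdash\beta$ for some $F$ (choose a witness for each $s$);
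- $X\Vdash\forall x\,\beta$ iff $X[A/x]\Vdash\beta$.

These are the clauses defining $\models$. The choice of an interpretation commutes with the choice of $Y,Z$ or $F$. The two sides of a conjunction or disjunction have disjoint sets of new symbols, so their interpretations can be chosen independently. ∎

In particular, a team satisfies a first-order formula iff all its members do. This is called *flatness*.

By Lemma 4, a sentence $\varphi$ is equivalent to $\exists\bar f\,\varphi^*$. Each new symbol occurs only once. So the sentence becomes plain when we write each equation $f(\bar t)=u$ as $\exists\bar z\,(\bar z=\bar t\wedge f(\bar z)=u)$, with fresh variables $\bar z$.

The arities and the number of universal quantifiers are those of $\varphi$. The first-order part is in negation normal form, so prenexing it preserves the number of universal quantifiers. Thus
$$\mathcal D(k\text{-dep})\le\mathrm{ESO}^1_f(k\text{-ary})\le\mathrm{ESO}_f(k\text{-ary}),\qquad \mathcal D(k\forall)\le\mathrm{ESO}^1_f(k\forall,\exists^*).$$
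Skolemising then gives $\mathcal D(k\forall)\le\mathrm{ESO}_f(k\forall)$.

### 3.2 From ESO to dependence logic

Write the given sentence as $\Phi=\exists\bar f\,P\,\theta_0$, where $P$ is a first-order prefix with distinct variables and $\theta_0$ is quantifier-free and in negation normal form.

**Naming the terms.** Let $T_1,\dots,T_m$ be the distinct terms of $\theta_0$, subterms included, whose outermost symbol is in $\bar f$. Let $f_i$ be the outermost symbol of $T_i$. Write $i\sim j$ if $f_i$ and $f_j$ are the same symbol; this includes the case $i=j$.

Take fresh variables $y_1,\dots,y_m$. In $\theta_0$, and in the argument tuple of each $T_i$, replace every outermost occurrence of a term $T_j$ by $y_j$. This gives a formula $\theta$ and tuples $\bar t_i$ that do not mention $\bar f$. By induction on the depth of terms, the equations $f_i(\bar t_i)=y_i$ have the unique solution $y_i=T_i$. Hence
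$$\theta_0\ \equiv\ \exists\bar y\,\Big(\theta\wedge\bigwedge_i f_i(\bar t_i)=y_i\Big).\tag{1}$$

Call a team *consistent* if some interpretation of $\bar f$ makes all these equations true under all its assignments. Apply flatness to (1) under the prefix $P$, and exchange the choice of $\bar f$ with the choice of the team. This gives:
$$\Phi\text{ is true iff some consistent }(P\,\exists\bar y)\text{-team satisfies }\theta.\tag{2}$$

It remains to express consistency. For a team $X$ put $X_i=\{(s(\bar t_i),s(y_i)):s\in X\}$. Partial functions extend to total ones, and any failure of functionality involves only two pairs. Therefore:
$$X\text{ is consistent iff }X_i\cup X_j\text{ is functional for all }i\sim j.\tag{3}$$

**Plain sentences.** If $\Phi$ is plain, then $i\sim j$ only when $i=j$. By (2) and (3),
$$\Phi\ \equiv\ P\,\exists\bar y\,\Big(\theta\wedge\bigwedge_i\mathrm{dep}(\bar t_i,y_i)\Big).\tag{4}$$
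No universal quantifier has been added, so (b) is proved.

**General sentences.** The idea is to take two copies of the team, read $X_i$ from one and $X_j$ from the other, and test the result with one dependence atom. For an equality $\alpha$ between variables, let
$$C(\alpha):=\bigwedge_{i\sim j}\exists\bar z\,\exists w\,\Big(\mathrm{dep}(\bar z,w)\wedge\big((\alpha\wedge\bar zw=\bar t_iy_i)\vee(\neg\alpha\wedge\bar zw=\bar t_jy_j)\big)\Big).$$
Tuples are equated componentwise, and each conjunct has its own fresh variables $\bar z,w$.

Let $Y^+$ and $Y^-$ be the parts of a team $Y$ on which $\alpha$ is true and false, respectively. Call $Y$ *balanced* for $\alpha$ if $Y^+_i=Y^-_i=Y_i$ for all $i$.

**Lemma 5.** *If $Y$ is balanced for $\alpha$, or if $|A|=1$, then $Y\models C(\alpha)$ iff $Y$ is consistent.*

*Proof.* In the conjunct for $(i,j)$, the first-order part forces $\bar zw$ to equal $\bar t_iy_i$ on $Y^+$ and $\bar t_jy_j$ on $Y^-$. So this conjunct holds iff $Y^+_i\cup Y^-_j$ is functional. If $Y$ is balanced, this set is $Y_i\cup Y_j$, and (3) applies. If $|A|=1$, all these sets are functional, so both sides hold. ∎

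We may assume $m\ge1$, since otherwise $\Phi$ is plain. Let $c$ be a fresh variable. If $|A|\ge2$, every assignment in a $(P\,\exists\bar y)$-team $X$ has an extension with $c=y_1$ and an extension with $c\ne y_1$. So $X[A/c]$ is balanced for $c=y_1$. Also, $X[A/c]$ is consistent iff $X$ is. By Lemma 5 and (2), in every structure,
$$\boxed{\ \Phi\ \equiv\ P\,\exists\bar y\,\big(\theta\wedge\forall c\;C(c=y_1)\big).\ }$$

The dependence atoms here have the arities of the symbols $f_i$. Hence $\mathrm{ESO}_f(k\text{-ary})\le\mathcal D(k\text{-dep})$, which completes (a).

One universal quantifier has been added, and no variable is quantified twice. Hence $\mathrm{ESO}_f(k\forall)\le\mathcal D((k+1)\forall)$, which completes (c). Theorem 1 is proved. ∎

## 4. Proof of Theorem 2

### 4.1 Equality for $k\ge2$

The quantifier $\forall c$ served only to make the team balanced. We can achieve this without it by cutting $A$ into blocks of two or three elements and letting each element check the formula for its whole block.

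Adding dummy quantifiers if necessary, let $\Phi=\exists\bar f\,\forall x\,\forall\bar v\,\psi(x,\bar v)$, where $\bar v=(v_1,\dots,v_{k-1})$ is nonempty. Take fresh variables $\bar g=(g_1,g_2,g_3)$. As in Section 3.2, name the terms of
$$\theta_0:=\psi(g_1,\bar v)\wedge\psi(g_2,\bar v)\wedge\psi(g_3,\bar v).$$
This gives $\theta$, $\bar t_i$ and $y_i$, none of which contains $x$.

Write $x\in\bar g$ for $\bigvee_l x=g_l$, and $v_1\notin\bar g$ for $\bigwedge_l v_1\ne g_l$. Let $B$ be the conjunction of the four formulas
$$x\in\bar g,\qquad g_1\ne g_2\vee x=v_1,\qquad v_1\notin\bar g\vee\bigwedge_{l=1}^3\mathrm{dep}(v_1,g_l),\qquad\bigwedge_i\mathrm{dep}(\bar g\bar v,y_i).$$
We show that $\Phi$ is equivalent to the $\mathcal D(k\forall)$ sentence
$$\Psi:=\forall x\,\exists\bar g\,\forall\bar v\,\exists\bar y\,\big(B\wedge\theta\wedge C(x=g_1)\big).$$
A team $Y$ for this prefix has exactly one assignment for each value of $x\bar v$. The value of $\bar g$ is a triple $G(a)=(G_1(a),G_2(a),G_3(a))$ that depends only on the value $a$ of $x$.

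**Claim.** *If $Y\models B$ and $|A|\ge2$, then $Y$ is balanced for $x=g_1$.*

*Proof.* The first three conjuncts of $B$ give, in order:

1. $a$ is an entry of $G(a)$.
2. $G_1(a)\ne G_2(a)$. To see this, give $v_1$ a value other than $a$.
3. If $G(a)$ and $G(a')$ share an entry $b$, then $G(a)=G(a')$. Indeed, the assignments with $x\in\{a,a'\}$ and $v_1=b$ must all go to the disjunct in which $v_1$ determines $\bar g$.

By 1 and 3, $G(a')=G(a)$ for every entry $a'$ of $G(a)$.

Now let $s\in Y$ and $a=s(x)$. Consider the two assignments of $Y$ that agree with $s$ on $\bar v$ and give $x$ the values $G_1(a)$ and $G_2(a)$. They agree with $s$ on $\bar g$, and hence on $\bar y$ by the fourth conjunct. So they agree with $s$ on every $\bar t_iy_i$. The first lies in $Y^+$, and by 2 the second lies in $Y^-$. ∎

By the Claim and Lemma 5, $\Psi$ is true iff some consistent team for its prefix satisfies $B\wedge\theta$.

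Suppose such a team exists, and interpret $\bar f$ by functions witnessing its consistency. By (1), each of its assignments satisfies $\theta_0$. Each also satisfies $x\in\bar g$, and hence $\psi(x,\bar v)$. All values of $x\bar v$ occur, so $\Phi$ is true.

Conversely, let $\bar f$ witness $\Phi$. If $|A|\ge2$, partition $A$ into blocks of size two or three. List each block as a triple whose first two entries differ, repeating an entry if necessary. Let $G(a)$ be the triple of the block containing $a$. If $|A|=1$, let $G(a)=(a,a,a)$.

Give each $y_i$ the value of $T_i$, which depends only on $\bar g\bar v$. The resulting team is consistent and satisfies $\theta$. It also satisfies $B$: for the third conjunct, note that $\bar g=G(v_1)$ whenever $v_1\in\bar g$. So $\Psi$ is true.

Together with Theorem 1(c), this proves $\mathcal D(k\forall)=\mathrm{ESO}_f(k\forall)$. ∎

### 4.2 Separation for $k=1$

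**Observation 6.** *If a property of the cardinality of finite structures is definable in $\mathcal D(k\forall)$ over some signature, then it is definable in $\mathcal D(k\forall)$ over the empty signature.*

*Proof.* Replace every relational atom other than an equality by $\bot$. Replace every non-variable term by one fresh variable $e$, and put $\exists e$ in front. This evaluates the sentence in a structure of the same size whose relations are empty and whose functions and constants all take the value $e$. ∎

The sentence $\exists f\,\forall x\,(f(f(x))=x\wedge f(x)\ne x)$ defines even cardinality on finite structures. Suppose that a $\mathcal D(1\forall)$ sentence does too. We may assume that the signature is empty. By Theorem 1(b) and (4), we may take the sentence to be
$$\exists\bar u\,\forall x\,\exists\bar y\,(\theta\wedge\delta),$$
where $\theta$ is a Boolean combination of equalities between variables and $\delta$ is a conjunction of dependence atoms on variables.

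Take a witnessing team $X$ over a set $A$ of even size. Since $|X|=|A|$, for large $A$ two distinct assignments $s,s'\in X$ satisfy the same equalities between variables. Let $K$ be the set of variables on which $s$ and $s'$ agree. Then $K$ contains $\bar u$ but not $x$. Moreover, if $s(v)=s(v')$, then $v\in K$ iff $v'\in K$.

Choose an odd number $p$ and an injection $\iota$ from the range of $s$ into $\mathbb Z_p$. Let $A'$ be the disjoint union of $A$ and $\mathbb Z_p$. For $b\in\mathbb Z_p$ define
$$s_b(v)=\begin{cases}s(v)&\text{if }v\in K,\\ b+\iota(s(v))&\text{if }v\notin K.\end{cases}$$
The team $X'=X\cup\{s_b:b\in\mathbb Z_p\}$ is constant on $\bar u$ and has exactly one assignment for each value of $x$ in $A'$. So it is a team for the prefix over $A'$. Each $s_b$ satisfies the same equalities as $s$, so $X'\models\theta$.

Now consider an atom $\mathrm{dep}(\bar z,w)$ of $\delta$.

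- If some variable of $\bar z$ is outside $K$, then each $s_b$ differs on $\bar z$ from every other member of $X'$.
- Otherwise $s$ and $s'$ agree on $\bar z$, so $w\in K$. Then each $s_b$ agrees with $s$ on $\bar zw$.

In both cases the atom remains true in $X'$. So the sentence holds in $A'$, which has odd size. This contradiction completes the proof of Theorem 2. ∎

## 5. The hierarchies

As in [4], the hierarchy results transfer known lower bounds for ESO. We use the following one.

**Fact** (Grandjean, Cook). *For every $k\ge1$, $\mathrm{ESO}_f(k\forall)<\mathrm{ESO}_f((k+1)\forall)$ on finite structures of the empty signature.*

This combines the characterisation of these classes by nondeterministic RAM time $O(n^k)$ [6, 7, 8] with the nondeterministic time hierarchy theorem [3]; see [10, Section 2]. These sources also allow quantified relations. On domains with at least two elements, an atom $R(\bar t)$ can be coded as $f(\bar t)=f'(\bar t)$.

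*Proof of Corollary 3.* Over the empty signature, Theorem 1(c), the Fact and Theorem 2 give
$$\mathcal D(k\forall)\le\mathrm{ESO}_f(k\forall)<\mathrm{ESO}_f((k+1)\forall)=\mathcal D((k+1)\forall).$$
The separating property depends only on cardinality. By Observation 6, it separates the two fragments over every signature. ∎

The remaining inclusions of [4] also follow from (2) and (3). Let $\Phi=\exists\bar f\,\forall\bar x\,\theta_0$ with $|\bar x|=k$, and let primes denote a second copy of the variables. Then $\Phi$ is equivalent to
$$\exists\bar h\,\bar h'\;\forall\bar x\,\bar x'\,\Big(\theta\wedge(\bar x=\bar x'\to\bar y=\bar y')\wedge\bigwedge_{i\sim j}(\bar t_i=\bar t'_j\to y_i=y'_j)\Big),$$
where $y_i$ and $y'_i$ now stand for $h_i(\bar x)$ and $h'_i(\bar x')$. Indeed, $\bar h$ describes a $(\forall\bar x\,\exists\bar y)$-team, the second conjunct says that $\bar h'=\bar h$, and the third is condition (3).

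This sentence is plain, has $2k$ universal quantifiers, and quantifies only $k$-ary functions. That is [4, Proposition 3.6], obtained without the arity reduction theorem. With Theorem 1 and Corollary 3 it gives
$$\mathcal D(k\forall)\le\mathcal D(k\text{-dep})\qquad\text{and}\qquad\mathcal D(k\forall)<\mathcal D((k+1)\text{-dep}).$$

Finally, the arity hierarchy [4, Theorem 4.5] is Theorem 1(a) applied to Ajtai's lower bound [2] for the parity of a $(k+1)$-ary relation. That deduction is unchanged.
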